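\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\Act}{\mathcal A}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hives from Langevin dynamics:\\ hydrodynamic limit and dynamical large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let the free heights of a hive of size $n$ perform Brownian motions reflected on the
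rhombus inequalities. For arbitrary boundary spectra of size $O(n)$ and an arbitrary initial
hive, we prove that on the time scale $n^4$ the rescaled hive $X_t$ follows the gradient flow
$f_t$ of a convex free energy $J_n$:
\[
\E\|X_t-f_t\|_{L^2}^2=O\bigl((t+\log n)\,n^{-2/3}\bigr).
\]
At each fixed $t>0$ the relative entropy with respect to equilibrium is
$n^2J_n(f_t)+O(n^{5/3}\sqrt{\log n})$. For the hives of the randomized Horn problem with
regular boundary profiles, the limit is the $L^2$ gradient flow of the Narayanan--Sheffield
functional. This flow is the variational form of the fourth-order equation
\[
\partial_t h=\sum_{i=0}^2D_i\Bigl(\partial_i\sigma(-D_0h,-D_1h,-D_2h)\Bigr),
\]
where $\sigma$ is the hive surface tension. The trajectories satisfy a full large deviation
principle at speed $n^2$. The proofs use neither smoothness nor strict convexity of $\sigma$.
\end{abstract}

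\tableofcontents

\section{Introduction}

A hive is a function on a triangular piece of the lattice that is concave across every unit
rhombus. Knutson and Tao \cite{KT1,KT2} showed that hives with boundary increments
$(\lambda,\mu;\nu)$ exist exactly when there are Hermitian matrices with spectra $\lambda$ and
$\mu$ whose sum has spectrum $\nu$. The correspondence is quantitative. If the two matrices are
independent and unitarily invariant, the density of $\nu$ is a ratio of Vandermonde
determinants times the volume of the hive polytope \cite{KT2,CZ}. The spectrum of the sum is
thus one side of a random concave surface.

The equilibrium theory of this surface is organized around a convex surface tension
$\sigma:\R_+^3\to\R$. Narayanan and Sheffield \cite{NS} proved a large deviation principle
whose rate function is
\[
\int_T\sigma\bigl(-(\nabla^2h)_{\mathrm{ac}}\bigr)\,dx
\]
plus a logarithmic energy of the boundary. Narayanan and Vu \cite{NV} proved that $\sigma$ is
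strictly convex. For GUE boundary data, concentration was obtained in \cite{NST} and the total
entropy in \cite{GN}. Narayanan \cite{Nar} used deformed minor processes and the octahedron
recurrence to produce the right-angled and obtuse GUE hive laws up to relative entropy
$O(n\log n)$.

This paper studies how a hive approaches equilibrium under a local dynamics, for general
boundary data. Let $s_e(h)\ge0$ be the slack of the rhombus $e$. With all three sides fixed,
the dynamics is
\begin{equation}\label{eq:intro}
dh(v)=\sqrt2\,dB_v+\sum_e\frac{\partial s_e}{\partial h(v)}\,dL_e ,
\end{equation}
where the $B_v$ are independent Brownian motions and $L_e$ increases only when $s_e=0$. In the
randomized Horn problem the third side is free, and its vertices also feel the Vandermonde
repulsion of the eigenvalues.

We prove two theorems. Theorem~\ref{thm:finite} holds at every $n$ and assumes no regularity
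of the boundary spectra. After heights are divided by $n^2$ and time is multiplied by $n^4$,
the hive stays within $O(n^{-1/3}\sqrt{\log n})$ of a deterministic gradient flow. The same
flow gives its relative entropy to leading order.

Theorem~\ref{thm:main} passes to the continuum. Under the hypotheses of \cite{NS}, let $J$ be
the static rate function at speed $n^2$. From any initial continuum hive $g$, however
degenerate, the dynamics converges uniformly to the solution of
\[
\partial_th\in-\partial J(h),\qquad h_0=g .
\]
The trajectories obey a large deviation principle at speed $n^2$. When $J(g)<\infty$, its rate
function on $[0,S]$ is
\begin{equation}\label{eq:action}
\Act(f)=\frac14\int_0^S\Bigl(\|\partial_tf_t\|^2+|\partial J|^2(f_t)\Bigr)dt
+\frac12\bigl(J(f_S)-J(g)\bigr),
\end{equation}
where $|\partial J|(f)$ is the least norm of a subgradient of $J$ at $f$.

For the $\nabla\phi$ interface model, the corresponding results are the hydrodynamic limit of
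Funaki and Spohn \cite{FS}, its quantitative form by Armstrong and Dario \cite{AD}, and the
dynamical large deviation principle of Funaki and Nishikawa \cite{FN}. Those works concern
smooth, uniformly convex functions of first differences. The hive interaction is a hard
constraint on second differences, and the class of hives is not closed under pointwise
maxima, so neither uniform ellipticity nor the usual monotone couplings are at hand.

We use instead the log-concavity of the equilibrium measure together with Bronshtein's bound
\cite{Bron} on the metric entropy of concave functions, which was applied to hives in
\cite{NS}. These give a lower bound for the equilibrium mass of very small balls
(Lemma~\ref{lem:ball}). We insert it into the evolution variational inequality of
\cite{AGS,ASZ}. The idea of comparing with the gradient flow of a finite-size free energy
appears in \cite{GOVW}, and a gradient flow approach to large deviations is developed in
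\cite{Fathi}. For Theorem~\ref{thm:main} we couple the dynamics to stationary tilted copies of
itself, in the spirit of \cite{Rez}, and then apply the weak convergence method of
\cite{BD,BuD}.

The results have three limitations. We do not compute $\sigma$, so the limiting equation is
explicit only in terms of $\sigma$. Outside the setting of \cite{NS}, the continuum statement is
proved along subsequences. Finally, we do not treat the heat-bath dynamics, whose mixing on
general convex bodies is studied in \cite{NSr}.

Section~\ref{sec:prelim} defines the measures and the dynamics and states the results we
quote. Section~\ref{sec:finite} treats finite $n$ and Section~\ref{sec:limit} treats the
continuum limit. The auxiliary statements are proved in Section~\ref{sec:proofs}.

\subsection{Motivation: generating hives with arbitrary boundary data}

The construction in \cite{Nar} depends on the algebra of Gaussian matrices. The dynamics
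\eqref{eq:intro} is defined for any boundary, and it is natural to ask how long it must run.
Convexity alone gives the bound
\begin{equation}\label{eq:crude}
\KL\bigl(\operatorname{Law}(h_s)\,\|\,\text{equilibrium}\bigr)\le Cn^6/s
\end{equation}
at microscopic time $s$; take $\rho=\pi_n$ in \eqref{eq:evi} below. So the accuracy
$O(n\log n)$ of \cite{Nar} is reached by time $n^5/\log n$, and the relative entropy is
$o(n^2)$ once $s\gg n^4$. In the other direction, Lemma~\ref{lem:short} shows that nothing
macroscopic happens while $s\ll n^4$. Our theorems describe the window $s\asymp n^4$, in which
the entropy of order $n^2$ is dissipated.

\section{Preliminaries}\label{sec:prelim}

For a decreasing vector $x\in\R^n$ put $V_n(x)=\prod_{i<j}(x_i-x_j)$. We write $\KL$ for
relative entropy and $W_2$ for the quadratic Wasserstein distance. We use Pr\'ekopa's
inequality \cite{Prek}: if $\pi$ has a log-concave density, $C_1,\dots,C_N$ are convex sets
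and $(w_j)$ is a probability vector, then
\begin{equation}\label{eq:prek}
\pi\Bigl(\sum_jw_jC_j\Bigr)\ge\prod_j\pi(C_j)^{w_j}.
\end{equation}

\subsection{Hives and hive measures}

Let $T=\{(x,y):0\le x\le y\le1\}$ and $T_n=nT\cap\mathbb Z^2$. Let
$\nabla_1,\nabla_2,\nabla_{12}$ be the forward differences in the directions $(1,0)$, $(0,1)$
and $(1,1)$.

\begin{definition}[Hive]
A hive is a function $h:T_n\to\R$ with $h(0,0)=0$ such that
\[
\nabla_1\nabla_{12}h\le0,\qquad-\nabla_1\nabla_2h\le0,\qquad\nabla_2\nabla_{12}h\le0
\]
wherever these are defined. The polytope $H_n(\lambda_n,\mu_n;\nu_n)$ consists of the hives
whose increments along the left side, the top side and the diagonal are $\lambda_n$, $\mu_n$
and $\nu_n$. We write $\nu(h)$ for the vector of diagonal increments of $h$.
\end{definition}

The continuum versions of the three operators are
\[
D_0=\partial_x(\partial_x+\partial_y),\qquad D_1=-\partial_x\partial_y,\qquad
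D_2=\partial_y(\partial_x+\partial_y),
\]
and $\nabla^2h=(D_0h,D_1h,D_2h)$. A continuum hive is a continuous function $g$ on $T$ such
that $v\mapsto n^2g(v/n)$ is a hive for every $n$.

Fix $L\ge1$. Throughout, $n\ge3$, the vectors $\lambda_n,\mu_n$ are strictly decreasing with
entries in $[-Ln,Ln]$, and $C$ denotes constants that depend only on $L$.

\begin{definition}[Hive measures]\label{def:measures}
We treat two models together.
\begin{enumerate}
\item[(I)] \emph{Three sides fixed.} We are given $\nu_n$ such that
$H_n(\lambda_n,\mu_n;\nu_n)$ has positive volume. The free vertices are $(i,j)$ with
$1\le i<j\le n-1$, and $\pi_n$ is the uniform probability measure on this polytope.
\item[(II)] \emph{The randomized Horn problem.} The free vertices are $(i,j)$ with
$1\le i\le j\le n-1$. The probability measure $\pi_n$ lives on the polytope
$\bigcup_{\nu}H_n(\lambda_n,\mu_n;\nu)$ and has density proportional to $V_n(\nu(h))$.
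\end{enumerate}
\end{definition}

Both measures are log-concave. In Model II, $\nu(h)$ is distributed as the spectrum of the sum
of independent unitarily invariant matrices with spectra $\lambda_n$ and $\mu_n$
\cite{KT2,CZ}.

We rescale a hive in two ways. Let $\iota_nh\in C(T)$ be the piecewise linear function with
value $n^{-2}h(v)$ at $v/n$. Let $\HH=L^2(T,dx)$, with norm $\|\cdot\|$, and put
\[
E_nh=n^{-2}\sum_{v\text{ free}}h(v)\mathbf 1_{Q_v},\qquad
Q_{(i,j)}=\Bigl(\frac{i-1}n,\frac in\Bigr)\times\Bigl(\frac jn,\frac{j+1}n\Bigr)\subset T .
\]
Let $\HH_n$ be the span of these indicators and $\Pi_n$ the orthogonal projection onto it.
Then $\Pi_n$ tends strongly to the identity, and $n^3E_n$ is an isometry from the Euclidean
space of free heights onto $\HH_n$. Let $K_n\subset\HH_n$ be the image of the polytope. We
regard $\pi_n$ as a measure on $K_n$.

Let $\KK$ be the set of concave functions on $T$ that vanish at the origin and whose two
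partial derivatives are bounded by $L$ in absolute value. It is compact in $C(T)$, so the
uniform and $L^2$ metrics are uniformly equivalent on it.

\begin{lemma}[Compactness]\label{lem:compact}
Every hive $h$ in the polytope satisfies $\iota_nh\in\KK$ and
$\|E_nh-\iota_nh\|\le Cn^{-1/2}$. In particular $\bigcup_nK_n$ is relatively compact in $\HH$.
The diameter of $K_n$ is at most $R:=3L$. For $0<r\le1$, the set $K_n$ can be partitioned into
at most $e^{C/r}$ Borel sets of diameter at most $r$.
\end{lemma}

\subsection{Langevin dynamics}

\begin{proposition}[Facts on log-concave diffusions, \cite{Cepa,ASZ,AGS,KV}]\label{prop:diff}
Let $U:\HH_n\to(-\infty,\infty]$ be convex and lower semicontinuous with bounded domain, and
suppose $\pi=e^{-n^2U}dx$ is a probability measure. Let $x\in\overline{\dom U}$.
\begin{enumerate}
\item[(i)] For each continuous path $w$ with $w_0=0$, the Skorokhod problem
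\[
X_t=x+w_t-A_t,\qquad dA_t\in\partial U(X_t)\,dt,
\]
has a unique solution, with $A$ continuous and of locally bounded variation and $X$ in
$\overline{\dom U}$. The path $X$ depends continuously on $w$. Any two solutions, for possibly
different data $x$ and $w$, satisfy $\int_s^t\langle X-X',dA-dA'\rangle\ge0$.
\item[(ii)] Let $w=\frac{\sqrt2}nW$, with $W$ a standard Brownian motion in $\HH_n$. Then $X$
is the $\pi$-reversible diffusion with Dirichlet form $n^{-2}\int\|\nabla F\|^2d\pi$. Put
$\EE(\rho)=n^{-2}\KL(\rho\|\pi)$. The laws $q_t$ of $X_t$ satisfy
\begin{equation}\label{eq:evi}
\tfrac12W_2^2(q_t,\rho)-\tfrac12W_2^2(q_s,\rho)\le(t-s)\bigl(\EE(\rho)-\EE(q_t)\bigr)
\end{equation}
for $0\le s<t$ and every probability measure $\rho$ with $\EE(\rho)<\infty$.
\item[(iii)] If this diffusion is started from $\pi$ and $F$ is Lipschitz, then
\[
\p\Bigl(\sup_{t\le S}|F(X_t)|\ge1\Bigr)\le
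e\Bigl(\int\bigl(F^2+Sn^{-2}\|\nabla F\|^2\bigr)d\pi\Bigr)^{1/2}.
\]
\end{enumerate}
\end{proposition}

Part (i) is from \cite{Cepa}, part (ii) from \cite{ASZ,AGS}, and part (iii) is the maximal
inequality of \cite{KV}. The processes constructed in \cite{Cepa} and \cite{ASZ} agree, since
both are limits of the diffusions driven by the Moreau--Yosida approximations of $U$.

\begin{definition}[Hive dynamics]
Write $\pi_n=e^{-n^2U_n}dx$ with $U_n$ convex and lower semicontinuous. The rescaled hive
dynamics $X_t=X^n_t$ is the diffusion of Proposition~\ref{prop:diff}(ii) for $U=U_n$. Its law
is $q_t=q^n_t$. The hive $h_s$ at microscopic time $s$ is defined by $X_t=E_nh_{n^4t}$.
\end{definition}

Since $n^3E_n$ is an isometry, each free height of $h_s$ is driven by $\sqrt2$ times a
standard Brownian motion. In Model I this is \eqref{eq:intro}. In Model II there is the
additional drift $\nabla\log V_n(\nu(h))$. From now on $\EE$ is taken relative to $\pi_n$.

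\subsection{Gradient flows}

\begin{proposition}[Facts on gradient flows, {\cite[Chapters II and III]{Brezis}}]
\label{prop:flow}
Let $G\ge0$ be a convex lower semicontinuous function on a Hilbert space that vanishes at some
point $y_*$. The domain of $\partial G$ is dense in $\dom G$. Let $g\in\overline{\dom G}$ and
let $u$ be square integrable on $[0,S]$.
\begin{enumerate}
\item[(i)] There is exactly one continuous path $f$ with $f_0=g$ such that
\begin{equation}\label{eq:integral}
\tfrac12\|f_t-y\|^2\le\tfrac12\|f_s-y\|^2+\int_s^t\langle f-y,u-\xi\rangle
\end{equation}
for all $s\le t$, all $y$ and all $\xi\in\partial G(y)$. It takes values in
$\overline{\dom G}$ and is the solution of $\dot f+\partial G(f)\ni u$. If $G(g)<\infty$, then
$f\in H^1(0,S)$.
\item[(ii)] If $f\in H^1(0,S)$ and $\xi_t\in\partial G(f_t)$ is square integrable, then
$\int_0^S\langle\xi,\dot f\rangle=G(f_S)-G(f_0)$.
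\item[(iii)] If $u=0$, then for $0\le s<t$ and all $y$,
\begin{equation}\label{eq:evi2}
\tfrac12\|f_t-y\|^2-\tfrac12\|f_s-y\|^2\le(t-s)\bigl(G(y)-G(f_t)\bigr).
\end{equation}
For $t_0>0$, the function $t\mapsto G(f_t)$ is Lipschitz on $[t_0,\infty)$ with constant
$\|g-y_*\|^2/t_0^2$.
\end{enumerate}
\end{proposition}

\section{Hydrodynamics at finite \texorpdfstring{$n$}{n}}\label{sec:finite}

\subsection{The free energy of a hive polytope}

\begin{definition}[Free energy]
For $y\in\HH_n$ let
\[
J_n(y)=\sup_{\xi\in\HH_n}\Bigl(\langle\xi,y\rangle-
n^{-2}\log\int e^{n^2\langle\xi,x\rangle}\,\pi_n(dx)\Bigr).
\]
\end{definition}

In Model I, $n^2J_n$ is the entropic barrier \cite{BE} of the hive polytope, up to an additive
constant. We use the standard properties of such Legendre transforms. The function $J_n$ is
convex, lower semicontinuous and nonnegative, and it vanishes at the mean of $\pi_n$. It is
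smooth in the interior of $K_n$ and infinite elsewhere. Every probability measure $\rho$ on
$K_n$ satisfies
\begin{equation}\label{eq:dv}
J_n\Bigl(\int x\,\rho(dx)\Bigr)\le\EE(\rho).
\end{equation}
Every interior point of $K_n$ is the mean of an exponential tilt of $\pi_n$, and for that tilt
\eqref{eq:dv} is an equality.

The next lemma is an approximate converse of \eqref{eq:dv} with a measure that is almost a
point mass. We will use it at the radius $r=n^{-4/3}$. Balls $B(y,r)$ are closed.

\begin{lemma}[Mass of small balls]\label{lem:ball}
Let $y$ lie in the interior of $K_n$ and let $0<r\le1$. Let $\rho_{y,r}$ be $\pi_n$
conditioned on $B(y,r)$. Then
\[
\EE(\rho_{y,r})=-n^{-2}\log\pi_n\bigl(B(y,r)\bigr)\le J_n(y)+\frac C{rn^2}.
\]
\end{lemma}

The following lemma allows the initial hive to lie on the boundary of the polytope, where
$J_n$ is infinite.

\begin{lemma}[Short times]\label{lem:short}
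Let $x\in K_n$.
\begin{enumerate}
\item[(i)] For $0<\eps\le1$, we have $\pi_n(B(x,\eps R))\ge\eps^{n^2}$.
\item[(ii)] Let $X_0=x$, and let $f$ be the gradient flow of $J_n$ with $f_0=x$. For
$0<\tau\le1$,
\[
\E\|X_\tau-x\|^2+\|f_\tau-x\|^2+\tau J_n(f_\tau)\le C\tau\log(e/\tau).
\]
\end{enumerate}
\end{lemma}

\begin{theorem}[Quantitative hydrodynamics]\label{thm:finite}
In either model, let $x\in K_n$ be arbitrary. Let $X$ be the hive dynamics and $f$ the
gradient flow of $J_n$, both started at $x$.
\begin{enumerate}
\item[(a)] For all $t>0$,
\[
\E\|X_t-f_t\|^2\le C(t+\log n)\,n^{-2/3}.
\]
\item[(b)] For all $t,\eps>0$,
\[
\p\Bigl(\|X_t-f_t\|>C\sqrt{t+\log n}\;n^{-1/3}+\eps\Bigr)\le e^{-n^2\eps^2/(4t)}.
\]
\item[(c)] For $S\ge1$ there is $C_S$, depending only on $S$ and $L$, such that for
$1/S\le t\le S$,
\[
\bigl|\KL(q_t\|\pi_n)-n^2J_n(f_t)\bigr|\le C_S\,n^{5/3}\sqrt{\log n}.
\]
\end{enumerate}
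\end{theorem}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
Put $r=n^{-4/3}$, and let $\eta=Cn^{-2/3}$ be the error term of Lemma~\ref{lem:ball} at this
radius. For a probability measure $q$ on $K_n$ and $y\in K_n$, write
\[
d(q,y)=\tfrac12W_2^2(q,\delta_y)=\tfrac12\int\|x'-y\|^2\,q(dx').
\]
We have $W_2(\rho_{y,r},\delta_y)\le r$, and all Wasserstein distances on $K_n$ are at most
$R$. Hence
\begin{equation}\label{eq:replace}
\bigl|\tfrac12W_2^2(q,\rho_{y,r})-d(q,y)\bigr|\le Rr .
\end{equation}

\emph{Proof of (a).} Let $N=\lceil tn^{2/3}\rceil$ and $\tau=t/N\le n^{-2/3}$. Write
$q^{(k)}=q_{k\tau}$ and $f^{(k)}=f_{k\tau}$, and let $m^{(k)}$ be the mean of $q^{(k)}$. Fix
$k\ge1$, so that $f^{(k)}$ is an interior point. We advance the two evolutions one at a time.

First apply \eqref{eq:evi} on $[k\tau,(k+1)\tau]$ with $\rho=\rho_{f^{(k)},r}$. By
Lemma~\ref{lem:ball} and \eqref{eq:replace},
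\[
d(q^{(k+1)},f^{(k)})-d(q^{(k)},f^{(k)})\le
2Rr+\tau\bigl(J_n(f^{(k)})+\eta-\EE(q^{(k+1)})\bigr).
\]
Next apply \eqref{eq:evi2} on the same interval with $y=m^{(k+1)}$. The difference
$d(q^{(k+1)},z)-\frac12\|z-m^{(k+1)}\|^2$ does not depend on $z$. Together with \eqref{eq:dv},
this gives
\[
d(q^{(k+1)},f^{(k+1)})-d(q^{(k+1)},f^{(k)})\le
\tau\bigl(\EE(q^{(k+1)})-J_n(f^{(k+1)})\bigr).
\]
When the two inequalities are added, the unknown entropy $\EE(q^{(k+1)})$ cancels. Summing
over $1\le k\le N-1$ and using $J_n\ge0$, we obtain
\[
d(q_t,f_t)\le d(q_\tau,f_\tau)+\tau J_n(f_\tau)+2Rr(N-1)+t\eta .
\]
By Lemma~\ref{lem:short}(ii), the first two terms on the right add up to at most
$C\tau\log(e/\tau)\le Cn^{-2/3}\log n$. Since $N-1\le tn^{2/3}$, the last two add up to at
most $Ctn^{-2/3}$. This proves (a).

\emph{Proof of (b).} Replace $W$ by $W+\int_0^\cdot v$, and call the new solution $X'$. By
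Proposition~\ref{prop:diff}(i),
\[
\tfrac12\|X'_t-X_t\|^2\le\frac{\sqrt2}n\int_0^t\|X'_s-X_s\|\,\|v_s\|\,ds
\]
for all $t$. Therefore
$\|X_t'-X_t\|\le\frac{\sqrt2}n\int_0^t\|v_s\|\,ds\le\frac{\sqrt{2t}}n\|v\|_{L^2}$. Thus
$\|X_t-f_t\|$ is a Lipschitz function of $W$ in the Cameron--Martin norm, with constant
$\sqrt{2t}/n$. Gaussian concentration and (a) give (b).

\emph{Proof of (c).} Let $\omega=n^{-1/3}\sqrt{\log n}\le1$ and $s=\omega/(2S)\le t/2$. By
(a), $W_2(q_{t'},\delta_{f_{t'}})\le C_S\omega$ for $t'\le S$. Apply \eqref{eq:evi} on
$[t-s,t]$ with $\rho=\rho_{f_{t-s},r}$. This gives
\[
\EE(q_t)\le J_n(f_{t-s})+\eta+\frac{(C_S\omega+r)^2}{2s}.
\]
Apply \eqref{eq:evi2} on $[t,t+s]$ with $y$ the mean of $q_t$. By \eqref{eq:dv},
\[
J_n(f_{t+s})\le\EE(q_t)+\frac{(C_S\omega)^2}{2s}.
\]
By Proposition~\ref{prop:flow}(iii), $|J_n(f_{t\pm s})-J_n(f_t)|\le4R^2S^2s$. So
$|\EE(q_t)-J_n(f_t)|$ is at most $\omega$ times a constant depending on $S$ and $L$.
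Multiplying by $n^2$ proves (c).
\end{proof}

\section{The continuum limit and its large deviations}\label{sec:limit}

\subsection{The static input}

In this section we consider a sequence of boundary data, in either model, with the following
property.
\begin{quote}
(LD) Under $\pi_n$, the functions $\iota_nh$ satisfy a large deviation principle in $C(T)$ at
speed $n^2$, with a lower semicontinuous rate function $J$.
\end{quote}
Since $\KK$ is compact, every sequence of boundary data has a subsequence that satisfies (LD)
\cite[Section 4.1]{DZ}. All statements below hold along such subsequences. For the randomized
Horn problem, the next theorem gives (LD) for the full sequence.

\begin{theorem}[Narayanan--Sheffield \cite{NS}]\label{thm:NS}
Let $\alpha,\beta$ be strongly concave $C^2$ functions on $[0,1]$ that vanish at both
endpoints. Put $\lambda=\alpha'$, $\mu=\beta'$, and
\[
\lambda_n(i)=n^2\bigl(\alpha(\tfrac in)-\alpha(\tfrac{i-1}n)\bigr),\qquad
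\mu_n(i)=n^2\bigl(\beta(\tfrac in)-\beta(\tfrac{i-1}n)\bigr).
\]
Then Model II satisfies {\rm(LD)}. If $h$ is a continuum hive whose boundary derivatives are
$\lambda$, $\mu$ and some $\nu$, then
\begin{equation}\label{eq:J}
J(h)=\int_T\sigma\bigl(-(\nabla^2h)_{\mathrm{ac}}\bigr)\,dx
+\frac12\log\frac{V(\lambda)V(\mu)}{V(\nu)},
\end{equation}
and $J=\infty$ on all other functions. Here $V$ is the continuum Vandermonde of \cite{NS}.
\end{theorem}

The speed used in \cite{NS} is $n^2/2$, so the rate function there is $2J$. Under (LD), the
function $J$ is infinite off $\KK$. We extend it by $+\infty$ to $\HH$, and we let
$\mathcal D\subset\KK$ be the closure of its domain.

\begin{lemma}[The limiting free energy]\label{lem:J}
The measures $\pi_n$ satisfy a large deviation principle in $\HH$ with good rate function $J$.
This function is convex. Moreover $\sup_{x\in K_n}\operatorname{dist}(x,\mathcal D)\to0$.
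\end{lemma}

Fix initial points $x_n\in K_n$ that converge to some $g$, and fix $S>0$. By
Lemma~\ref{lem:J}, $g\in\mathcal D$. In the setting of Theorem~\ref{thm:NS}, $g$ can be any
continuum hive with the two given sides, since it is the limit of its own restrictions to the
lattice. For $u\in L^2(0,S;\HH)$, let $\Phi^u$ be the solution of
\[
\dot f+\partial J(f)\ni u,\qquad f_0=g .
\]
We write $\Phi=\Phi^0$ for the gradient flow.

\subsection{Comparison with stationary processes}

For $z\in\HH$, let $y(z)$ be the unique minimizer of $J+\frac12\|\cdot-z\|^2$. The map
$z\mapsto(y(z),z-y(z))$ is continuous, and its image is the graph of $\partial J$. Choose a
dense sequence $(z_k)$ in $\HH$ and put
\[
y_k=y(z_k),\qquad\xi_k=z_k-y_k .
\]
The pairs $(y_k,\xi_k)$ are then dense in the graph of $\partial J$, and the points $y_k$ are
dense in $\mathcal D$. Each pair has a stationary microscopic counterpart.

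\begin{lemma}[Pinned hives]\label{lem:pinned}
Let $Y^{n,k}$ be the stationary diffusion of Proposition~\ref{prop:diff}(ii) for the
probability measure proportional to $\exp(-\frac{n^2}2\|x-z_k\|^2)\,\pi_n(dx)$. For each $k$,
\[
\sup_{t\le S}\|Y^{n,k}_t-y_k\|\longrightarrow0\quad\text{in probability}.
\]
\end{lemma}

\begin{lemma}[Stability of approximate solutions]\label{lem:stab}
Let $u_n\to u$ weakly in $L^2(0,S;\HH)$. Let $F^n:[0,S]\to K_n\cup\mathcal D$ be continuous,
with $F^n_0\to g$. Suppose that for every $k$ there are numbers $\delta_{n,k}$, tending to
zero as $n\to\infty$, such that for all $s\le t$,
\begin{equation}\label{eq:approx}
\tfrac12\|F^n_t-y_k\|^2\le\tfrac12\|F^n_s-y_k\|^2
+\int_s^t\langle F^n-y_k,u_n-\xi_k\rangle+\delta_{n,k}.
\end{equation}
Then $F^n\to\Phi^u$ uniformly on $[0,S]$. In particular $\Phi^{u_n}\to\Phi^u$ uniformly.
\end{lemma}

For $u\in L^2(0,S;\HH_n)$, let $X^{n,u}$ solve the Skorokhod problem for $U_n$ with initial
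point $x_n$ and driving path $\frac{\sqrt2}nW_t+\int_0^tu$. This definition is pathwise, so
$u$ may be random and need not be adapted.

\begin{proposition}[Hydrodynamics under forcing]\label{prop:forced}
Let $u_n$ be random elements of $L^2(0,S;\HH_n)$ with $\int_0^S\|u_n\|^2\le M$ almost surely,
where $M$ is a constant. Then
\[
\sup_{t\le S}\|X^{n,u_n}_t-\Phi^{u_n}_t\|\longrightarrow0\quad\text{in probability}.
\]
\end{proposition}

\begin{theorem}[Hydrodynamic limit and dynamical large deviations]\label{thm:main}
Assume {\rm(LD)}, which holds in particular in the setting of Theorem~\ref{thm:NS}. Start the
hive dynamics at $x_n\to g$.
\begin{enumerate}
\item[(a)] The paths $(\iota_nh_{n^4t})_{0\le t\le S}$ satisfy a large deviation principle in
$C([0,S]\times T)$ at speed $n^2$, with good rate function
\[
\Act(f)=\inf\Bigl\{\frac14\int_0^S\|u_t\|^2\,dt:\ \Phi^u=f\Bigr\}.
\]
Suppose $J(g)<\infty$. Then $\Act(f)$ is given by \eqref{eq:action} if
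$f\in H^1(0,S;\HH)$, $f_0=g$ and the integral in \eqref{eq:action} is finite. Otherwise
$\Act(f)=\infty$.
\item[(b)] For every $\eps>0$ there is $c>0$ such that, for all large $n$,
\[
\p\Bigl(\sup_{t\le S}\|\iota_nh_{n^4t}-\Phi_t\|_\infty\ge\eps\Bigr)\le e^{-cn^2}.
\]
\item[(c)] For every $t\in(0,S]$,
\[
\lim_{n\to\infty}n^{-2}\KL\bigl(\operatorname{Law}(h_{n^4t})\,\|\,\pi_n\bigr)=J(\Phi_t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The equation]
Suppose $J$ is given by \eqref{eq:J}. For almost every $t$ we have
$-\dot\Phi_t\in\partial J(\Phi_t)$; fix such a $t$. Let $O$ be an open subset of the interior
of $T$ on which $\Phi_t$ is $C^2$ and all three $D_i\Phi_t$ are negative. Assume that $\sigma$
is differentiable at $-\nabla^2\Phi_t(x)$ for almost every $x\in O$. If
$\phi\in C_c^\infty(O)$, then $\Phi_t\pm\eps\phi$ are continuum hives for small $\eps$.
Differentiating \eqref{eq:J} in these two directions gives
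\[
\partial_t\Phi_t=\sum_{i=0}^2D_i\bigl(\partial_i\sigma(-\nabla^2\Phi_t)\bigr)
\]
as distributions on $O$. Theorem~\ref{thm:main} does not assume this regularity. The
subdifferential formulation also covers flat regions, creases and the free side.
\end{remark}

\begin{remark}[Long times]
By \eqref{eq:evi2}, $J(\Phi_t)\le C/t$, and the distance from $\Phi_t$ to each zero of $J$ is
nonincreasing. Since $\mathcal D$ is compact, $\Phi_t$ converges uniformly to a zero of $J$ as
$t\to\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Proof of (a).} We first work with $X^n$ in $C([0,S];\HH)$. By Lemma~\ref{lem:stab} and
the weak compactness of balls, the set
\[
\Gamma_M=\Bigl\{\Phi^u:\int_0^S\|u\|^2\le M\Bigr\}
\]
is compact for every $M$. For the same reason, the infimum defining $\Act$ is attained
whenever it is finite. Hence $\Act$ is a good rate function.

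Let $\Psi$ be a continuous function on $C([0,S];\HH)$ with $|\Psi|\le B$. The
Bou\'e--Dupuis formula \cite{BD} states that for bounded measurable $\psi$,
\[
-\log\E\,e^{-\psi(W)}=\inf_v\E\Bigl[\psi\Bigl(W+\int_0^\cdot v\Bigr)
+\frac12\int_0^S\|v\|^2\Bigr],
\]
where $v$ ranges over progressively measurable square integrable processes. With
$u=\frac{\sqrt2}nv$, it gives
\begin{equation}\label{eq:bd}
Z_n:=-n^{-2}\log\E\,e^{-n^2\Psi(X^n)}
=\inf_u\E\Bigl[\Psi(X^{n,u})+\frac14\int_0^S\|u\|^2\Bigr].
\end{equation}

For deterministic $u\in L^2(0,S;\HH)$, use $\Pi_nu$ in \eqref{eq:bd}. By
Proposition~\ref{prop:forced} and Lemma~\ref{lem:stab}, $X^{n,\Pi_nu}\to\Phi^u$ in
probability. Optimizing over $u$ gives $\limsup Z_n\le\inf(\Psi+\Act)$.

For the reverse bound, choose $u_n$ within $1/n$ of the infimum in \eqref{eq:bd}. Then
$\E\int\|u_n\|^2\le4(2B+1)$. Let $\tilde u_n$ equal $u_n$ on the event
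$\int\|u_n\|^2\le M$ and equal $0$ otherwise. By Markov's inequality,
\[
Z_n\ge\E\Bigl[\Psi(X^{n,\tilde u_n})+\frac14\int_0^S\|\tilde u_n\|^2\Bigr]
-\frac1n-\frac{8B(2B+1)}M .
\]
By Proposition~\ref{prop:forced} and the compactness of $\Gamma_M$, replacing
$X^{n,\tilde u_n}$ by $\Phi^{\tilde u_n}$ changes the expectation by $o(1)$. After this
replacement the integrand is at least $\inf(\Psi+\Act)$. Let $n\to\infty$ and then
$M\to\infty$. We conclude that $Z_n\to\inf(\Psi+\Act)$. This Laplace principle is equivalent
to the large deviation principle for $X^n$ \cite{BuD,DZ}.

By Lemma~\ref{lem:compact}, $\|X^n_t-\iota_nh_{n^4t}\|\le Cn^{-1/2}$ for all $t$. The
interpolated paths therefore satisfy the same principle. They lie in the closed set
$C([0,S];\KK)$, on which the topology is that of $C([0,S]\times T)$.

Now suppose $J(g)<\infty$. By Proposition~\ref{prop:flow}(i), $\Phi^u=f$ exactly when
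$f\in H^1$, $f_0=g$ and $u=\dot f+\xi$ for a square integrable selection
$\xi_t\in\partial J(f_t)$. In that case Proposition~\ref{prop:flow}(ii) gives
\[
\int_0^S\|u\|^2=\int_0^S\bigl(\|\dot f\|^2+\|\xi\|^2\bigr)+2\bigl(J(f_S)-J(g)\bigr).
\]
This is minimized by the selection of least norm, which is measurable because it is the
pointwise limit of the Yosida approximations. Formula \eqref{eq:action} follows.

\emph{Proof of (b).} The rate function $\Act$ is good and vanishes only at $\Phi$. Its infimum
over the closed set in (b) is therefore positive.

\emph{Proof of (c).} By (b), $q^n_t(B(\Phi_t,r))\to1$ for each $r>0$. For any event $A$, the
data-processing inequality gives
\[
\KL(q^n_t\|\pi_n)\ge q^n_t(A)\log\frac1{\pi_n(A)}-\log2 .
\]
Take $A=B(\Phi_t,r)$ and use the static upper bound. Letting $r\to0$, we get
$\liminf\EE(q^n_t)\ge J(\Phi_t)$.

For the upper bound let $0<s<t$, and let $\rho_n$ be $\pi_n$ conditioned on
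$B(\Phi_{t-s},r)$. The static lower bound gives $\limsup\EE(\rho_n)\le J(\Phi_{t-s})<\infty$.
By (b), $\limsup W_2(q^n_{t-s},\rho_n)\le r$. Hence \eqref{eq:evi} yields
\[
\limsup_{n\to\infty}\EE(q^n_t)\le J(\Phi_{t-s})+\frac{r^2}{2s}.
\]
Let $r\to0$ and then $s\to0$, using Proposition~\ref{prop:flow}(iii).
\end{proof}

\section{Proofs of lemmas and propositions from Sections~\ref{sec:prelim},
\ref{sec:finite} and~\ref{sec:limit}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The rhombus inequalities say that $\iota_nh$ is concave. They also say that $\nabla_2h$ is
nondecreasing in the direction $(1,0)$, that $\nabla_1h$ is nondecreasing in the direction
$(0,1)$, and that both are nonincreasing in the direction $(1,1)$. Thus
\[
\nabla_2h(0,j)\le\nabla_2h(i,j)\le\nabla_2h(0,j-i),\qquad
\nabla_1h(i+n-j,n)\le\nabla_1h(i,j)\le\nabla_1h(i,n).
\]
The outer terms are entries of $\lambda_n$ and $\mu_n$. So $\iota_nh\in\KK$, and in
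particular $|\iota_nh|\le2L$.

On each square $Q_v$ with $v$ free, $|E_nh-\iota_nh|\le2L/n$. These squares cover $T$ except
for a set of area $O(1/n)$. Hence $\|E_nh-\iota_nh\|\le Cn^{-1/2}$. Since $\KK$ and each $K_n$
are compact, $\bigcup_nK_n$ is relatively compact. The triangle has area $1/2$, so the
diameter of $K_n$ is at most $4L/\sqrt2\le3L$.

By Bronshtein's theorem \cite{Bron}, a uniformly bounded and uniformly Lipschitz family of
concave functions on a planar convex body can be covered by $e^{C/r}$ sets of uniform diameter
at most $r$. Apply this to $\KK$, and note that
$\|E_nh-E_nh'\|\le\|\iota_nh-\iota_nh'\|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\rho$ be the exponential tilt of $\pi_n$ with mean $y$, so that $\EE(\rho)=J_n(y)$. Let
$A_1,\dots,A_N$, with $N\le e^{C/r}$, be the sets of positive measure in the partition of
Lemma~\ref{lem:compact}. Put $w_j=\rho(A_j)$ and let $C_j$ be the closed convex hull of $A_j$.

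Each $C_j$ has diameter at most $r$, and it contains the mean $m_j$ of $\rho$ conditioned on
$A_j$. Since $y=\sum_jw_jm_j$, we have
\[
\sum_jw_jC_j\subset B(y,r).
\]
By \eqref{eq:prek},
\[
-\log\pi_n\bigl(B(y,r)\bigr)\le\sum_jw_j\log\frac1{\pi_n(A_j)}
=\sum_jw_j\log\frac{w_j}{\pi_n(A_j)}+\sum_jw_j\log\frac1{w_j}.
\]
By the data-processing inequality, the first sum on the right is at most
$\KL(\rho\|\pi_n)=n^2J_n(y)$. The second is at most $\log N\le C/r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
The map $x'\mapsto(1-\eps)x+\eps x'$ sends $K_n$ into $K_n\cap B(x,\eps R)$. Its Jacobian is
at least $\eps^{\binom n2}$. In Model II, the diagonal increments of a hive are nonincreasing,
so the map multiplies each factor of $V_n(\nu(h))$ by at least $\eps$. In both models,
therefore,
\[
\pi_n\bigl(B(x,\eps R)\bigr)\ge\eps^{2\binom n2}\ge\eps^{n^2}.
\]
This proves (i).

For (ii), let $\rho$ be $\pi_n$ conditioned on $B(x,R\sqrt\tau)$, and let $m$ be its mean. By
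(i) and \eqref{eq:dv},
\[
J_n(m)\le\EE(\rho)\le\tfrac12\log(1/\tau).
\]
Also $\|m-x\|\le W_2(\rho,\delta_x)\le R\sqrt\tau$. Apply \eqref{eq:evi} and \eqref{eq:evi2}
on $[0,\tau]$. They give
\[
W_2^2(q_\tau,\rho)\le R^2\tau+\tau\log(1/\tau),\qquad
\|f_\tau-m\|^2+2\tau J_n(f_\tau)\le R^2\tau+\tau\log(1/\tau).
\]
Since $\E\|X_\tau-x\|^2=W_2^2(q_\tau,\delta_x)$, the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
The inclusion of $\KK$ in $\HH$ is a homeomorphism onto a compact set, and
$\|E_nh-\iota_nh\|\to0$ uniformly in $h$. This proves the first assertion.

Let $x,x'\in\HH$ and $0<\theta<1$. By \eqref{eq:prek},
\[
\pi_n\bigl(B(\theta x+(1-\theta)x',r)\bigr)\ge
\pi_n\bigl(B(x,r)\bigr)^\theta\,\pi_n\bigl(B(x',r)\bigr)^{1-\theta}.
\]
Use the large deviation upper bound on the left and the lower bound on the right, and let
$r\to0$. Since $J$ is lower semicontinuous, this shows that $J$ is convex.

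Suppose that points of $K_n$ converge to $x$ along a subsequence, and let $0<\eps\le1$. By
Lemma~\ref{lem:short}(i), $\pi_n(B(x,2\eps R))\ge\eps^{n^2}$ for all large $n$ in the
subsequence. The upper bound gives
\[
\inf_{B(x,2\eps R)}J\le\log(1/\eps)<\infty .
\]
As $\eps$ is arbitrary, $x\in\mathcal D$. The last assertion now follows from the relative
compactness of $\bigcup_nK_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinned}]
Call the tilted measure $\pi_{n,k}$. The function $\|\cdot-z_k\|^2$ is bounded and continuous
on the closure of $\bigcup_nK_n$. By Varadhan's lemma, $\pi_{n,k}$ satisfies a large deviation
principle whose good rate function is $J+\frac12\|\cdot-z_k\|^2$ minus its minimum. This rate
function vanishes only at $y_k$. Hence, for every $\eps>0$,
\[
p_n:=\pi_{n,k}\bigl(\|x-y_k\|\ge\eps\bigr)\longrightarrow0 .
\]
Apply Proposition~\ref{prop:diff}(iii) to
$F(x)=\min\{1,(\eps^{-1}\|x-y_k\|-1)_+\}$. We get
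\[
\p\Bigl(\sup_{t\le S}\|Y^{n,k}_t-y_k\|\ge2\eps\Bigr)
\le e\bigl(1+Sn^{-2}\eps^{-2}\bigr)^{1/2}p_n^{1/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The paths $F^n$ take values in a fixed compact set. We show that they are equicontinuous.
Given $\eps>0$, choose $m$ such that $y_1,\dots,y_m$ form an $\eps$-net of $\mathcal D$. By
Lemma~\ref{lem:J}, for large $n$ and every $s$ there is $k\le m$ with
$\|F^n_s-y_k\|\le2\eps$. The sequence $u_n$ is bounded in $L^2$. So \eqref{eq:approx} and the
Cauchy--Schwarz inequality give, for $t\ge s$,
\[
\|F^n_t-y_k\|^2\le4\eps^2+C'\sqrt{t-s}+2\max_{l\le m}|\delta_{n,l}|,
\]
where $C'$ does not depend on $n$, $s$ or $t$. Hence $\|F^n_t-F^n_s\|\le5\eps$ whenever $n$ is
large and $t-s$ is small. By the Arzel\`a--Ascoli theorem, $(F^n)$ is relatively compact in
$C([0,S];\HH)$.

Let $f$ be a subsequential limit. Along the subsequence, $F^n$ converges uniformly and $u_n$
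converges weakly, so the integral in \eqref{eq:approx} converges. Thus $f$ satisfies
\eqref{eq:integral} for every pair $(y_k,\xi_k)$. By density it does so on the whole graph of
$\partial J$. Since $f_0=g$, Proposition~\ref{prop:flow}(i) gives $f=\Phi^u$.

The last assertion is the case $F^n=\Phi^{u_n}$, for which \eqref{eq:approx} holds with
$\delta_{n,k}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
Write $X=X^{n,u_n}$. Realize $Y=Y^{n,k}$ with the same Brownian motion as $X$ and an
independent initial point. The potential of $Y$ is $U_n+\frac12\|\cdot-\Pi_nz_k\|^2$, up to a
constant. So $Y$ solves the Skorokhod problem for $U_n$ with driving path
\[
\frac{\sqrt2}nW_t+\int_0^t(\Pi_nz_k-Y_s)\,ds .
\]
The noise cancels in $X-Y$, which is therefore of bounded variation. Since $X-Y$ takes values
in $\HH_n$, the chain rule and Proposition~\ref{prop:diff}(i) give
\[
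\tfrac12\|X_t-Y_t\|^2\le\tfrac12\|X_s-Y_s\|^2
+\int_s^t\bigl\langle X-Y,\,u_n-(z_k-Y)\bigr\rangle .
\]
Replace $Y$ by $y_k$ throughout. Then $X$ satisfies \eqref{eq:approx} with
\[
\delta_{n,k}=C_k\sup_{t\le S}\|Y^{n,k}_t-y_k\|,
\]
where $C_k$ depends only on $L$, $S$, $M$ and $z_k$. By Lemma~\ref{lem:pinned},
$\delta_{n,k}\to0$ in probability for each $k$.

Place all these processes on one probability space. Every subsequence has a further
subsequence along which, almost surely, $\delta_{n,k}\to0$ for all $k$. Fix such an outcome.
Along any further subsequence on which $u_n$ converges weakly, say to $u$,
Lemma~\ref{lem:stab} shows that $X^{n,u_n}$ and $\Phi^{u_n}$ both converge uniformly to
$\Phi^u$. The $u_n$ lie in a weakly compact ball, so
$\sup_{t\le S}\|X_t^{n,u_n}-\Phi_t^{u_n}\|\to0$ for this outcome. Thus every subsequence has a
further subsequence along which the convergence holds almost surely. This is convergence in
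probability.
\end{proof}

\end{document}
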